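\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HS}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\GG}{\mathscr G}
\newcommand{\MM}{\mathscr M}
\newcommand{\XX}{\mathscr X}
\newcommand{\DD}{\mathscr D}
\newcommand{\qh}{\mathfrak h}
\newcommand{\qm}{\mathfrak m}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\de}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
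\newcommand{\Met}{\mathsf{Met}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic openness of scattering channels]
{On Generic Openness of Scattering Channels\\ for Manifolds with Arbitrary Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplacian on Riemannian manifolds, wave operators, scattering
matrix, generic metrics}
\subjclass[2020]{58J50, 35P25, 47A40}

\begin{abstract}
We prove that the wave operators for the Laplacians of two
quasi-isometric metrics on a complete $n$-dimensional manifold exist
and are complete if the deviation of the metrics is integrable against
a spectral density of \emph{one} of them. The other metric need only be
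measurable. This lowers the exponent $n+2$ in the criterion of Hempel,
Post and Weder to $n$, which we show to be optimal. For manifolds with
ends of arbitrary geometry, the scattering matrix is continuous in the
metric with respect to an integrated trace norm. After a generic
perturbation inside any prescribed open set, all its blocks have maximal
rank at almost every energy. Hence two channels are open for an open and
dense set of metrics if and only if their absolutely continuous spectra
overlap. Genericity cannot be omitted: there is a surface of bounded
geometry whose two ends have the same absolutely continuous spectrum and
are closed to each other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

On a manifold with several ends, asymptotic completeness says that a
scattering state breaks up, in the remote past and again in the remote
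future, into pieces each of which lives in a single end. It does not say
how the two decompositions are related. In particular, it leaves open
whether anything that enters through the $k$-th end can leave through the
$i$-th. Hempel, Post and Weder~\cite{HPW} approached this question by
perturbing the metric. They obtained a geometric criterion for the
existence and completeness of wave operators, deduced that open channels
stay open under small perturbations, and made two conjectures on
openness. In this paper we strengthen both of their theorems and decide
both conjectures.

\subsection{Open scattering channels}
Let $S_{ik}$ be the block of the scattering operator that leads from the
$k$-th to the $i$-th end. The two channels are \emph{open} to each other
if $S_{ik}\ne0$. It is conjectured in~\cite[Remark~5.7]{HPW} that ends
carrying absolutely continuous (a.c.) spectrum are (a) always open to
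each other, and (b) at least generically so.

Let $N_k(\lambda)\in\{0,1,\dots,\infty\}$ be the multiplicity of the
a.c.\ spectrum of the $k$-th end, and put
$\Sigma_k:=\{\lambda : N_k(\lambda)>0\}$. Since energy is conserved,
openness requires that $\Sigma_i\cap\Sigma_k$ have positive Lebesgue
measure. This can fail although both ends carry a.c.\ spectrum
(Remark~\ref{rem:disjoint}). Our main result on channels,
Theorem~\ref{thm:generic}, shows that generically there is no other
obstruction. Fix any non-empty relatively compact open set $U$. For a
residual set of smooth perturbations of the metric inside $U$, and for
almost every $\lambda$, the operator $S_{ik}(\lambda)$ is injective or has
dense range. In particular,
\begin{equation}\label{eq:rank}
  \operatorname{rank}S_{ik}(\lambda)=\min\{N_i(\lambda),N_k(\lambda)\}
  \qquad\text{for a.e.\ }\lambda .
\end{equation}
Nothing is assumed about the geometry of the ends. So conjecture~(b) holds
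exactly under the necessary overlap condition
(Corollary~\ref{cor:dense}). Conjecture~(a) is false in every dimension
$n\ge2$, even for bounded geometry and $\Sigma_i=\Sigma_k$
(Theorem~\ref{thm:closed}). We also sharpen the strong continuity of the
scattering operator proved in~\cite[Theorem~5.1]{HPW} to a linear bound in
an integrated trace norm (Theorem~\ref{thm:stable}).

\subsection{A one-sided trace class criterion}
Let $g_0$ be smooth and complete, let $g$ be quasi-isometric to $g_0$,
and let $\delta(x)$ be their pointwise deviation, see~\eqref{eq:delta}.
The criterion of~\cite[Theorem~3.7]{HPW} reads
$\int\delta\,r_0^{-(n+2)}\dd\!\vol<\infty$, where $r_0(x)\le 1$ is a length
scale that controls the Ricci curvature and the injectivity radius of
\emph{both} metrics near $x$. We show that
\begin{equation}\label{eq:intro.crit}
  \int_M\frac{\delta(x)}{\vol_{g_0}B(x,r_0(x))}\dd\!\vol_{g_0}(x)<\infty
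\end{equation}
suffices, provided only that $\Ric_{g_0}\ge-(n-1)r_0(x)^{-2}$ on the
$g_0$-ball $B(x,r_0(x))$. No injectivity radius enters, and $g$ may be
merely measurable. In the setting of~\cite{HPW},
condition~\eqref{eq:intro.crit} follows from
$\int\delta\,r_0^{-n}\dd\!\vol<\infty$, and no exponent below $n$ will do
(Theorem~\ref{thm:sharp}).

This is a special case of Theorem~\ref{thm:main}, whose hypothesis involves
only the spectral function of one metric. That theorem also gives a
criterion with no curvature assumption at all
(Corollary~\ref{cor:geo}). The main new step is
Lemma~\ref{lem:compare}, which transfers Hilbert--Schmidt bounds from one
metric to the other by an energy estimate, without any regularity theory.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:wave}
treats the wave operators. In Section~\ref{sec:ends} we derive a formula
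for the scattering matrix and prove stability, and in
Section~\ref{sec:generic} we prove genericity. The two counterexamples
occupy Section~\ref{sec:examples}. Appendix~\ref{app:bound} contains the
pointwise estimate behind~\eqref{eq:intro.crit}.

\subsection{Notes on the literature}
The criterion of~\cite{HPW} was preceded by one of M\"uller and
Salomonsen~\cite{MS}. The strongest later result of this kind known to us
is due to G\"uneysu and Thalmaier~\cite{GT}. They replace the injectivity
radius by heat kernel bounds, and they obtain~\eqref{eq:intro.crit} with
$r_0=1$ when both metrics are smooth with Ricci curvature bounded from
below. Their general criterion also constrains both metrics.
Theorem~\ref{thm:main} contains it and shows that its hypothesis is
needed for one metric only (Remark~\ref{rem:GT}). For differential forms
and spinors, which we do not treat, see~\cite{BGM,BG}.

Ito and Skibsted~\cite{IS1,IS2} proved conjecture~(a), in a strong form,
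for manifolds with an escape function, such as those with asymptotically
Euclidean or hyperbolic ends. Hempel and Post~\cite{HP} proved openness
for a branched covering of the plane. By Theorem~\ref{thm:closed}, such
results cannot extend to arbitrary ends.

Several of our tools are classical. The factorization in the proof of
Theorem~\ref{thm:main} is that of~\cite[Lemma~3.4]{HPW}.
Proposition~\ref{prp:S} is a two-space version of the stationary formula
for the scattering matrix and of the Birman--Krein trace norm estimate,
and Lemma~\ref{lem:eigen} is the usual expansion in generalized
eigenfunctions; see~\cite{Ya}. Combining a first variation with unique
continuation to prove genericity goes back to work such as
Uhlenbeck's~\cite{Uh} on compact manifolds. Sparse sequences of
reflectionless bumps appear in~\cite[Section~7]{Re2}, where related
examples are credited to Molchanov.

\section{Preliminaries}\label{sec:prelim}

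\subsection{Metrics and their Laplacians}
Let $M$ be a connected, oriented, smooth manifold without boundary of
dimension $n\ge2$, and let $g_0$ be a smooth complete Riemannian metric on
$M$. If $\alpha_1(x),\dots,\alpha_n(x)$ are the eigenvalues of $g_2(x)$
relative to $g_1(x)$, we put
\begin{equation}\label{eq:delta}
  \delta(g_1,g_2)(x):=\max_j|\ln\alpha_j(x)| .
\end{equation}
This is symmetric and satisfies the triangle inequality pointwise. The
deviation used in~\cite{HPW,GT} is $2\sinh(n\delta/4)$, which is comparable
to $\delta$ when $\delta$ is bounded. From now on, a \emph{metric} is a
measurable Riemannian metric $g$ for which $\delta(g,g_0)$ is essentially
bounded. Thus any two metrics are quasi-isometric, and smooth metrics are
complete.

The closure $\Sob$ of $C_c^\infty(M)$ in the first Sobolev norm is the same
for all metrics. We set
\[
  \qm_g(u,v):=\int u\bar v\dd\!\vol_g,\qquad
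  \qh_g(u,v):=\int\langle\de u,\de v\rangle_g\dd\!\vol_g .
\]
The Laplacian $H_g\ge0$ is the operator in $L^2(M,g)$ associated with the
closed form $\qh_g$ on $\Sob$. Its spectral projection for $[0,\Lambda]$ is
denoted by $E_g(\Lambda)$. For metrics $g_j$ we write $H_j$, $\qh_j$, and
so on.

When two metrics $g_1,g_2$ with $\delta=\delta(g_1,g_2)\le\gamma$ are
compared, unlabelled norms and integrals refer to $g_1$. There are a
function $\rho$ and a field $B$ of self-adjoint endomorphisms of $T^*M$
with $\qm_2(u,v)=\int\rho u\bar v$ and
$\qh_2(u,v)=\int\langle B\de u,\de v\rangle$. They satisfy
\begin{equation}\label{eq:coeff}
  C^{-1}\le\rho\le C,\qquad C^{-1}\le B\le C,\qquad
  |\rho-1|+|B-1|\le C\delta ,
\end{equation}
where $C=C(n,\gamma)$.

\subsection{Scattering in two Hilbert spaces}
The identity map between the $L^2$-spaces of two metrics is denoted by $I$
and is usually omitted. The wave operators
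$W_\pm(H_2,H_1,I)$ are the strong limits of
$\e^{\im tH_2}I\e^{-\im tH_1}P_\ac(H_1)$ as $t\to\pm\infty$. We call them
\emph{complete} if they map $\HS_\ac(H_1)$ unitarily onto $\HS_\ac(H_2)$.
We use the Birman--Belopol'skii theorem in the following form.

\begin{theorem}[{\cite[Theorem~XI.13]{RS}}]\label{thm:BB}
Let $H_1,H_2\ge0$ be self-adjoint, and let $I$ be a bounded operator with
bounded inverse which maps the form domain of $H_1$ onto that of $H_2$.
Suppose that for every $\Lambda$ the operator
$E_2(\Lambda)(H_2I-IH_1)E_1(\Lambda)$ is trace class and
$(I^*I-1)E_1(\Lambda)$ is compact. Then $W_\pm(H_2,H_1,I)$ exist and are
complete.
\end{theorem}

The trace norm and the Hilbert--Schmidt norm are written $\|\cdot\|_1$ and
$\|\cdot\|_2$. A Hilbert--Schmidt operator $X$ from a direct integral
$\int^\oplus\GG(\lambda)\dd\lambda$ into a separable Hilbert space has an
a.e.\ unique \emph{kernel} $X(\lambda)$ with
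\begin{equation}\label{eq:kernel}
  Xf=\int X(\lambda)f(\lambda)\dd\lambda,\qquad
  \int\|X(\lambda)\|_2^2\dd\lambda=\|X\|_2^2 ;
\end{equation}
to see this, apply $X^*$ to an orthonormal basis. We call a section $f$
\emph{$\Lambda$-bounded} if it vanishes outside $[0,\Lambda]$ and
$\|f\|_\infty:=\operatorname{ess\,sup}\|f(\lambda)\|$ is finite.

\subsection{The spectral density}
Put $\DD u:=(u,\de u)$. Given an orthonormal basis $(e_\nu)$ of
$\Ran E_g(\Lambda)$, define
\[
  \Theta^g_\Lambda(x):=\sum_\nu\bigl(|e_\nu(x)|^2+|\de e_\nu(x)|_g^2\bigr).
\]
For every measurable $\omega\ge0$ we have
\begin{equation}\label{eq:HS}
  \int\omega\,\Theta^g_\Lambda\dd\!\vol_g
  =\|\omega^{1/2}\DD E_g(\Lambda)\|_2^2 .
\end{equation}
Hence $\Theta_\Lambda^g$ is a.e.\ independent of the basis and increasing
in $\Lambda$. If $g$ is smooth, then $u\mapsto\DD u(x)$ is a linear map of
rank at most $n+1$, so that
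\begin{equation}\label{eq:sup}
  \Theta^g_\Lambda(x)\le(n+1)\sup\bigl\{|\DD u(x)|^2:
  u\in\Ran E_g(\Lambda),\ \|u\|\le1\bigr\}.
\end{equation}
In this case $\Theta_\Lambda^g$ is locally bounded, by elliptic regularity
or by Proposition~\ref{prp:bound}.

\section{Wave operators under a one-sided condition}\label{sec:wave}

We begin by showing that the spectral density of one metric controls that
of the other.

\begin{lemma}\label{lem:compare}
Let $\delta=\delta(g_1,g_2)\le\gamma$. There is $C=C(n,\gamma)\ge1$ with the
following property. For $\Lambda\ge1$ and $L:=C\Lambda$ there is a function
$F\ge0$ such that
\begin{equation}\label{eq:compare}
  \Theta^2_\Lambda\le C\,\Theta^1_L+F\quad\text{a.e.},\qquad
  \int F\le C\Lambda^2\int\delta^2\,\Theta^1_L .
\end{equation}
In particular,
$\int\delta\,\Theta^2_\Lambda\le C(n,\gamma,\Lambda)\int\delta\,\Theta^1_L$.
\end{lemma}

\begin{proof}
Let $L\ge1$, $P:=E_1(L)$ and $P^\perp:=1-P$. For $y\in\Sob$ we have
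$\|P^\perp y\|\le L^{-1/2}\|\de P^\perp y\|$. Take
$u\in\Ran E_2(\Lambda)$ and put $w:=P^\perp u$. Note that $H_2u$ again lies
in $\Ran E_2(\Lambda)\subset\Sob$. From $\qh_2(u,w)=\qm_2(H_2u,w)$ and
$\qh_1(Pu,w)=0=\qm_1(PH_2u,w)$ we get
\[
  \qh_2(w,w)=(\qm_2-\qm_1)(PH_2u,w)-(\qh_2-\qh_1)(Pu,w)
  +\qm_2(P^\perp H_2u,w).
\]
We estimate the terms by~\eqref{eq:coeff} and divide by $\|\de w\|$. This
gives
\begin{equation}\label{eq:step}
  \|\de P^\perp u\|\le C_1\bigl(\|\delta\DD Pu\|+\|\delta\DD PH_2u\|\bigr)
  +\frac{C_1}{L}\|\de P^\perp H_2u\|
\end{equation}
with $C_1=C_1(n,\gamma)\ge1$ independent of $L$. Now let
$L\ge2C_1\Lambda$ and apply~\eqref{eq:step} to $u,H_2u,H_2^2u,\dots$ in
turn. The remainder after $k$ steps is at most
$(2\Lambda)^{-k}\|\de P^\perp H_2^ku\|=O(2^{-k})$. Therefore
\[
  \|\de P^\perp u\|\le C_1\sum_{k\ge0}(2\Lambda)^{-k}
  \bigl(\|\delta\DD PH_2^ku\|+\|\delta\DD PH_2^{k+1}u\|\bigr).
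\]
Let $u$ run through an orthonormal basis $(e_\nu)$ of $\Ran E_2(\Lambda)$,
and use Minkowski's inequality in $\ell^2$. As an operator from
$L^2(M,g_2)$ to $L^2(M,g_1)$, $H_2^kE_2(\Lambda)$ has norm at most
$C\Lambda^k$. We obtain
\[
  \sum_\nu\|\DD P^\perp e_\nu\|^2\le2\sum_\nu\|\de P^\perp e_\nu\|^2
  \le C\Lambda^2\|\delta\DD P\|_2^2=C\Lambda^2\int\delta^2\Theta_L^1 .
\]
Moreover,
$\sum_\nu\|\omega^{1/2}\DD Pe_\nu\|^2\le C\|\omega^{1/2}\DD P\|_2^2$ for
all $\omega\ge0$. By~\eqref{eq:HS} this means
$\sum_\nu|\DD Pe_\nu|^2\le C\Theta^1_L$ a.e. Writing
$e_\nu=Pe_\nu+P^\perp e_\nu$, we arrive at~\eqref{eq:compare} with $F$ a
constant multiple of $\sum_\nu|\DD P^\perp e_\nu|^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g_1,g_2$ be metrics such that
\begin{equation}\label{eq:main}
  \int_M\delta(g_1,g_2)\,\Theta^{g_1}_\Lambda\dd\!\vol_{g_1}<\infty
  \qquad\text{for all }\Lambda .
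\end{equation}
Then the wave operators $W_\pm(H_2,H_1,I)$ exist and are complete.
\end{theorem}

\begin{proof}
By~\eqref{eq:HS} and Lemma~\ref{lem:compare}, the operators
$\delta^{1/2}\DD E_j(\Lambda)$ are Hilbert--Schmidt for both $j=1$ and
$j=2$. For $u\in\Ran E_1(\Lambda)$ and $v\in\Ran E_2(\Lambda)$,
\[
  \qm_2(u,H_2v)-\qm_2(H_1u,v)
  =\int\langle(B-1)\de u,\de v\rangle-\int(\rho-1)(H_1u)\bar v .
\]
In view of~\eqref{eq:coeff}, this writes
$E_2(\Lambda)(H_2I-IH_1)E_1(\Lambda)$ as a sum of two products of
Hilbert--Schmidt operators. Also
$(I^*I-1)E_1(\Lambda)=(\rho-1)E_1(\Lambda)$ is Hilbert--Schmidt. Both form
domains equal $\Sob$, so Theorem~\ref{thm:BB} applies.
\end{proof}

For a continuous $r_0\colon M\to(0,1]$, the class $\Met_{r_0}(M)$
of~\cite{HPW} consists of the smooth metrics with the following two
properties at each $x$: the Ricci curvature is at least $-r_0(x)^{-2}$ on
$B(x,r_0(x))$, and
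$\sup_{r>0}\min\{r,\inf_{B(x,r)}\operatorname{inj}\}\ge r_0(x)$.

\begin{corollary}\label{cor:geo}
Let $g$ be a metric and $\delta=\delta(g_0,g)$. Each of the following
conditions, in which all geometric quantities refer to $g_0$,
implies~\eqref{eq:main} for the pair $(g_0,g)$. Hence it implies that
$W_\pm(H_g,H_0,I)$ exist and are complete.
\begin{enumerate}
\item[(a)] There is a measurable $r_0\colon M\to(0,1]$ such that
  $\Ric\ge-(n-1)r_0(x)^{-2}$ on $B(x,r_0(x))$ for all $x$,
  and~\eqref{eq:intro.crit} holds.
\item[(b)] $g_0\in\Met_{r_0}(M)$ and $\int\delta\,r_0^{-n}<\infty$.
\item[(c)] $\delta\le\chi^2$ for a bounded Lipschitz function $\chi$ with
  $\int(\chi^2+|\de\chi|^2)\,p_s(x,x)<\infty$ for some $s>0$, where $p_s$
  is the heat kernel.
\end{enumerate}
\end{corollary}

\begin{proof}
Case~(a) follows from Proposition~\ref{prp:bound}. In case~(b) the harmonic
radius at $x$ is at least $cr_0(x)$ by~\cite[Proposition~2.3]{HPW}. Hence
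$\vol B(x,r_0(x))\ge c'r_0(x)^n$, and (a) holds.

In case~(c) we start from $\qh_0(u,\chi^2u)=\qm_0(H_0u,\chi^2u)$. The
Cauchy--Schwarz inequality gives
\[
  \int\chi^2|\de u|^2\le\int\chi^2\bigl(|H_0u|^2+|u|^2\bigr)
  +4\int|\de\chi|^2|u|^2 .
\]
We sum over an orthonormal basis of $\Ran E_0(\Lambda)$ and use, for
$k=0,1$ and $\omega\ge0$,
\[
  \|\omega^{1/2}H_0^kE_0(\Lambda)\|_2^2
  \le\Lambda^{2k}\e^{s\Lambda}\|\omega^{1/2}\e^{-sH_0/2}\|_2^2
  =\Lambda^{2k}\e^{s\Lambda}\int\omega(x)\,p_s(x,x).
\]
It follows that $\int\chi^2\Theta^0_\Lambda<\infty$.
\end{proof}

\begin{remark}\label{rem:GT}
G\"uneysu and Thalmaier~\cite{GT} assume that
$\int\delta\,\Psi_3\Psi_4\dd\!\vol<\infty$ for each of two smooth metrics.
Here $\Psi_4(x)=\sup_yp_s(x,y)$, and $\Psi_3\ge1$ depends on a local lower
Ricci bound. They prove
$\int|\de_xp_s(x,y)|^2\dd\!\vol(y)\le\Psi_3(x)\Psi_4(x)$, and clearly
$\int p_s(x,y)^2\dd\!\vol(y)\le\Psi_4(x)$. Every $u\in\Ran E(\Lambda)$ has
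the form $\e^{-sH}f$ with $\|f\|\le\e^{s\Lambda}\|u\|$. So~\eqref{eq:sup}
gives $\Theta_\Lambda\le2(n+1)\e^{2s\Lambda}\Psi_3\Psi_4$, and their
condition for a single metric already implies~\eqref{eq:main}.
\end{remark}

\section{The scattering matrix for manifolds with ends}\label{sec:ends}

We first consider a pair of metrics $g_1,g_2$ with
$\delta=\delta(g_1,g_2)\le\gamma$. Let $\omega\ge0$ be a bounded function
with $\delta\le c\,\omega$ for some constant $c$, and suppose that
$\int\omega\Theta^1_\Lambda<\infty$ for all $\Lambda$. By
Theorem~\ref{thm:main}, $W_\pm:=W_\pm(H_2,H_1,I)$ exist and are complete.
We diagonalize $H_1$ by writing
$\HS_\ac(H_1)=\int^\oplus\GG(\lambda)\dd\lambda$. The unitary operator
$S_{2,1}:=W_+^*W_-$ then has fibers $S_{2,1}(\lambda)$.

Fix $\Lambda\ge1$ and let $\KK:=L^2(\C\oplus T^*M,g_1)$. Since
$W_-E_1(\Lambda)=E_2(\Lambda)W_-$, Lemma~\ref{lem:compare} shows that
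\[
  X_1:=\omega^{1/2}\DD E_1(\Lambda),\qquad
  X_2:=\omega^{1/2}\DD W_-E_1(\Lambda)
\]
are Hilbert--Schmidt operators from $\HS_\ac(H_1)$ to $\KK$. Let
\[
  \sigma(\lambda):=\omega^{-1}\diag\bigl(-\lambda(\rho-1),\,B-1\bigr),
\]
with the value $0$ where $\omega=0$. This is a self-adjoint operator on
$\KK$ of norm at most $Cc\Lambda$ for $\lambda\in[0,\Lambda]$.

\begin{proposition}\label{prp:S}
For a.e.\ $\lambda\in[0,\Lambda]$,
\begin{equation}\label{eq:S}
  S_{2,1}(\lambda)-1=-2\pi\im\,X_1(\lambda)^*\sigma(\lambda)X_2(\lambda).
\end{equation}
Moreover, every $\Lambda$-bounded section $f$ satisfies
\begin{equation}\label{eq:W}
  \bigl|\qm_2(W_-f,f)-\|f\|^2\bigr|
  \le C(n,\gamma)\,c\Lambda\,\|X_1\|_2\|X_2\|_2\|f\|_\infty^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f,f'$ be $\Lambda$-bounded. Put $v(s):=\e^{-\im sH_2}W_-f$,
$u(s):=\e^{-\im sH_1}f'$ and $\phi(s):=\qm_2(v(s),u(s))$. Then
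\[
  \phi(-\infty)=\langle f,f'\rangle,\qquad
  \phi(0)=\qm_2(W_-f,f'),\qquad
  \phi(\infty)=\langle S_{2,1}f,f'\rangle ,
\]
and
\[
  \phi'(s)=-\im\bigl[(\qh_2-\qh_1)(v,u)-(\qm_2-\qm_1)(v,H_1u)\bigr].
\]
By~\eqref{eq:kernel} and the intertwining relation,
\[
  \omega^{1/2}\DD v(s)=\int\e^{-\im s\lambda}X_2(\lambda)f(\lambda)\dd\lambda,
  \qquad
  \omega^{1/2}\DD u(s)=\int\e^{-\im s\lambda}X_1(\lambda)f'(\lambda)\dd\lambda .
\]
The same formula holds for $H_1u$, with $\lambda f'(\lambda)$ in place of
$f'(\lambda)$. The integrands belong to $L^2([0,\Lambda];\KK)$. Plancherel's
theorem therefore gives
\[
  \int_\R|\phi'|\dd s\le Cc\Lambda\|X_1\|_2\|X_2\|_2\|f\|_\infty\|f'\|_\infty,
\]
which implies~\eqref{eq:W}. It also gives
\[
  \int_\R\phi'\dd s=-2\pi\im\int_0^\Lambda\bigl\langle\sigma(\lambda)
  X_2(\lambda)f(\lambda),X_1(\lambda)f'(\lambda)\bigr\rangle\dd\lambda .
\]
As $f$ and $f'$ are arbitrary, \eqref{eq:S} follows.
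\end{proof}

Now assume, as in~\cite[Assumption~4.1]{HPW}, that $M$ is the union of a
compact piece and of disjoint non-compact ends $M_1,\dots,M_\ell$ with
smooth compact boundaries. Let $h_k$ be the Dirichlet Laplacian of
$(M_k,g_0)$, let $h:=\bigoplus_kh_k$, and let $J$ denote extension by zero.
The wave operators $W_\pm(H_0,h,J)$ exist and are complete
by~\cite[Proposition~4.6]{HPW}. We diagonalize each $h_k$ and put
\[
  \HS_\ac(h_k)=\int^\oplus\GG_k(\lambda)\dd\lambda,\qquad
  N_k(\lambda):=\dim\GG_k(\lambda),\qquad
  \Sigma_k:=\{\lambda:N_k(\lambda)>0\}.
\]

For two metrics $g,g'$ let
\[
  d_\Lambda(g,g'):=\int_M\delta(g,g')\,\Theta_\Lambda^{g_0}\dd\!\vol_{g_0}.
\]
Let $\MM_\gamma$ be the set of metrics $g$ with
$\|\delta(g,g_0)\|_\infty<\gamma$ and $d_\Lambda(g,g_0)<\infty$ for all
$\Lambda$. We give it the topology of the pseudo-distances $d_\Lambda$,
$\Lambda\in\N$. By Lemma~\ref{lem:compare}, any two elements of $\MM_\gamma$
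satisfy~\eqref{eq:main}. By the chain rule, the wave operators
$\Omega^g_\pm:=W_\pm(H_g,h,IJ)$ exist and are complete for
$g\in\MM_\gamma$. The \emph{scattering operator}
$S^g:=(\Omega_+^g)^*\Omega^g_-$ is unitary and commutes with $h$. It has
blocks $S^g_{ik}$ with fibers
$S^g_{ik}(\lambda)\colon\GG_k(\lambda)\to\GG_i(\lambda)$.

Given $g_1,g_2\in\MM_\gamma$, we use $\Omega^{g_1}_-$ to identify
$\HS_\ac(H_1)$ with $\HS_\ac(h)$. The chain rule
$\Omega_\pm^{g_2}=W_\pm(H_2,H_1,I)\Omega^{g_1}_\pm$ then gives
\begin{equation}\label{eq:chain}
  S^{g_2}=S^{g_1}S_{2,1}.
\end{equation}

\begin{theorem}\label{thm:stable}
Let $\Lambda\ge1$. There are constants $C$ and $L$, depending only on $n$,
$\gamma$ and $\Lambda$, such that
\begin{equation}\label{eq:lip}
  \int_0^\Lambda\|S^g(\lambda)-S^{g_0}(\lambda)\|_1\dd\lambda
  \le C\,d_L(g,g_0)\qquad\text{for all }g\in\MM_\gamma .
\end{equation}
If $g_j\to g$ in $\MM_\gamma$, then
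$\int_0^\Lambda\|S^{g_j}(\lambda)-S^g(\lambda)\|_1\dd\lambda\to0$. In
particular, $S^{g_j}\to S^g$ and $(S^{g_j})^*\to(S^g)^*$ strongly.
\end{theorem}

\begin{proof}
Let $g,g'\in\MM_\gamma$. We apply~\eqref{eq:chain} and~\eqref{eq:S} with
$\omega=\delta(g,g')$. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:compare} give
\[
  \int_0^\Lambda\|S^{g'}(\lambda)-S^g(\lambda)\|_1\dd\lambda
  \le C\|X_1\|_2\|X_2\|_2\le C\int\delta(g,g')\,\Theta^g_L\dd\!\vol_g .
\]
For $g=g_0$ this is~\eqref{eq:lip}. For general $g$, we apply
Lemma~\ref{lem:compare} to the pair $(g_0,g)$. It bounds the right-hand side
by $Cd_{L'}(g,g')+C\int\delta(g,g')F$, with an integrable $F$ that does not
depend on $g'$.

Now let $g'=g_j\to g$. The spaces $\Ran E_0(\Lambda)$ have dense union, so
for a.e.\ $x$ some $\Theta^{g_0}_\Lambda(x)$ is positive. Hence every
subsequence of $\delta(g,g_j)$ has a further subsequence tending to $0$
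a.e. By dominated convergence, $\int\delta(g,g_j)F\to0$. The last assertion
follows because the fibers are unitary.
\end{proof}

If $g_0\in\Met_{r_0}(M)$, then
$d_\Lambda(g,g_0)\le C\int\delta(g,g_0)\,r_0^{-n}$ by the proof of
Corollary~\ref{cor:geo}. Thus Theorem~\ref{thm:stable}
contains~\cite[Theorem~5.1 and Corollary~5.3]{HPW}.

\section{Maximal transmission for generic metrics}\label{sec:generic}

Fix a smooth metric $g_*\in\MM_\gamma$ and a non-empty, relatively compact
open set $U\subset M$. Let $\XX$ be the set of smooth metrics that agree with
$g_*$ outside $U$, with the $C^\infty$-topology. It is an open subset of an
affine Fr\'echet space, hence a Baire space. A convergent sequence in $\XX$
also converges in $\MM_{\gamma'}$ for some $\gamma'$, so
Theorem~\ref{thm:stable} applies to it.

We need three lemmas. For the first, let $g$ be smooth and write
$\HS_\ac(H_g)=\int^\oplus\GG(\lambda)\dd\lambda$. Fix $\Lambda$, and choose a
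continuous function $0<\omega_0\le1$ with
$\int\omega_0\Theta^g_\Lambda<\infty$. Let $\KK_0$ be the Hilbert space of
all $u\in\Sob_{\mathrm{loc}}$ with $\omega_0^{1/2}\DD u\in L^2$.
By~\eqref{eq:HS}, the inclusion of $E_g(\Lambda)\HS_\ac(H_g)$ into $\KK_0$ is
Hilbert--Schmidt. Let $\Phi(\lambda)\colon\GG(\lambda)\to\KK_0$ be its
kernel.

\begin{lemma}\label{lem:eigen}
For a.e.\ $\lambda\in[0,\Lambda]$ and all non-zero
$\varphi\in\GG(\lambda)$, the function $u=\Phi(\lambda)\varphi$ is smooth and
does not vanish identically on any non-empty open set.
\end{lemma}

\begin{proof}
Let $f$ be a section over $[0,\Lambda]$, and let $f^0(\lambda)$ be the
projection of $f(\lambda)$ onto $\Ker\Phi(\lambda)$. As an element of
$\KK_0$, $f^0$ equals $\int\Phi(\lambda)f^0(\lambda)\dd\lambda=0$. So $f^0=0$
for every $f$, and $\Phi(\lambda)$ is injective for a.e.\ $\lambda$.

For $\chi\in C_c^\infty(M)$ and every such $f$,
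\[
  \int_0^\Lambda\qm_g\bigl(\Phi(\lambda)f(\lambda),(H_g-\lambda)\chi\bigr)
  \dd\lambda=\qm_g(f,H_g\chi)-\qm_g(H_gf,\chi)=0 .
\]
Letting $\chi$ run through a countable dense set, we find that for a.e.\
$\lambda$ all elements of $\Ran\Phi(\lambda)$ are weak solutions of the
eigenvalue equation with eigenvalue $\lambda$. They are smooth by elliptic
regularity. By Aronszajn's unique continuation theorem~\cite{Ar}, a non-zero
solution on the connected manifold $M$ cannot vanish on an open set.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\lambda>0$, let $u,v$ be smooth, and put
\[
  T_\lambda(u,v):=\tfrac12\bigl(\langle\de u,\de v\rangle_g
  -\lambda u\bar v\bigr)g
  -\tfrac12\bigl(\de u\otimes\de\bar v+\de\bar v\otimes\de u\bigr).
\]
If $T_\lambda(u,v)$ vanishes at a point, then so does $u\bar v$.
\end{lemma}

\begin{proof}
For $n=2$ the trace of $T_\lambda(u,v)$ is $-\lambda u\bar v$. For $n\ge3$
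the second term has rank at most $2$, while a non-zero multiple of $g$ has
rank $n$. So both terms vanish. The trace of the second gives
$\langle\de u,\de v\rangle_g=0$, and then the first gives $u\bar v=0$.
\end{proof}

Fix $i$ and $k$. Let $\Pi^g$ be the orthogonal projection of $\HS_\ac(h_k)$
onto $\Ker S^g_{ik}$.

\begin{lemma}\label{lem:baire}
The map $g\mapsto\Pi^g$ is strongly continuous at every point of a residual
subset of $\XX$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(f_\nu)$ of $\HS_\ac(h_k)$ and put
$\beta(g):=\sum_\nu2^{-\nu}\langle\Pi^gf_\nu,f_\nu\rangle$. Let $g_j\to g$,
and let $Q$ be a weak limit point of $(\Pi^{g_j})$. We have
$\langle\Pi^{g_j}f,(S_{ik}^{g_j})^*f'\rangle=0$ for all $f,f'$. By
Theorem~\ref{thm:stable} this implies $S^g_{ik}Q=0$. Since $0\le Q\le1$, it
follows that $Q\le\Pi^g$.

Hence $\beta$ is upper semicontinuous, and so it is continuous on a residual
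set. If $g$ is a point of continuity, every limit point $Q$ must equal
$\Pi^g$. Thus $\Pi^{g_j}\to\Pi^g$ weakly. For projections this implies
strong convergence.
\end{proof}

\begin{theorem}\label{thm:generic}
There is a residual subset of $\XX$ such that for every $g$ in it, all
$i,k$ and a.e.\ $\lambda$, the operator $S^g_{ik}(\lambda)$ is injective or
has dense range. In particular, \eqref{eq:rank} holds.
\end{theorem}

\begin{proof}
It suffices to treat one pair $(i,k)$. Let $g$ be a point of continuity as in
Lemma~\ref{lem:baire}. Suppose that $S^g_{ik}(\lambda)$ and its adjoint both
have a non-trivial kernel for all $\lambda$ in a set $Z\subset(0,\Lambda]$ of
positive measure, where $\Lambda\ge1$. Choose measurable sections
$f\in\Ker S^g_{ik}$ and $f'\in\Ker(S^g_{ik})^*$ that have norm $1$ on $Z$ and
vanish elsewhere. Put $f'':=(S^g)^*f'$. By unitarity,
$\|f''(\lambda)\|=1$ on $Z$.

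\emph{Step 1: varying the metric.}
Let $\tau$ be a smooth, real, symmetric $2$-tensor with compact support in
$U$, and let $g_t:=g+t\tau$ for small $|t|$. We apply
Proposition~\ref{prp:S} to the pair $(g,g_t)$ with $\omega=1_U$ and
$c=O(|t|)$. We write $X$, $X_t$, $\sigma_t$, $W_t$ for $X_1$, $X_2$,
$\sigma$, $W_-$. By Lemma~\ref{lem:compare}, $\|X_t\|_2$ stays bounded as
$t\to0$. Uniformly for $\lambda\in[0,\Lambda]$, we have in operator norm
\[
  t^{-1}\sigma_t(\lambda)\to\dot\sigma(\lambda)
  :=\diag\bigl(-\tfrac\lambda2\tr_g\tau,\ \tfrac12\tr_g\tau-\tau\bigr),
\]
where $\tau$ is regarded as an endomorphism by means of $g$.

Put $f_t:=\Pi^{g_t}f$. The projection $\Pi^{g_t}$ acts fiberwise, so $f_t$ is
$\Lambda$-bounded with $\|f_t\|_\infty\le1$. By the choice of $g$ we have
$f_t\to f$. Furthermore $\langle S^{g_t}f_t,f'\rangle=0$ because
$f_t\in\Ker S^{g_t}_{ik}$, and $\langle S^gf_t,f'\rangle=0$ because
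$f'\in\Ker(S_{ik}^g)^*$. Subtracting and using~\eqref{eq:chain}
and~\eqref{eq:S}, we obtain
\begin{equation}\label{eq:zero}
  \int_0^\Lambda\bigl\langle X_t(\lambda)f_t(\lambda),\,
  t^{-1}\sigma_t(\lambda)X(\lambda)f''(\lambda)\bigr\rangle\dd\lambda=0 .
\end{equation}

\emph{Step 2: the limit $t\to0$.}
Let $y$ be $\Lambda$-bounded. By~\eqref{eq:W},
\[
  \qm_{g_t}(W_ty-y,W_ty-y)=\|y\|^2+\qm_{g_t}(y,y)
  -2\operatorname{Re}\qm_{g_t}(W_ty,y)\to0 .
\]
Hence $W_t(1_Af_t)\to1_Af$ in $L^2$ for every Borel set
$A\subset[0,\Lambda]$. These vectors lie in $\Ran E_{g_t}(\Lambda)$, so they
are bounded in $\Sob$ and converge weakly in $\Sob$. Therefore, weakly in
$\KK$,
\[
  \int_AX_t(\lambda)f_t(\lambda)\dd\lambda=1_U\DD W_t(1_Af_t)
  \longrightarrow1_U\DD(1_Af)=\int_AX(\lambda)f(\lambda)\dd\lambda .
\]
The functions $X_t(\cdot)f_t(\cdot)$ are bounded in $L^2([0,\Lambda];\KK)$.
It follows that they converge weakly in this space to $X(\cdot)f(\cdot)$. The
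second factor in~\eqref{eq:zero} converges in norm. Thus
\[
  \int_0^\Lambda\bigl\langle\dot\sigma(\lambda)X(\lambda)f(\lambda),
  X(\lambda)f''(\lambda)\bigr\rangle\dd\lambda=0 .
\]
The same argument applies to $1_Af$ in place of $f$, so the integrand
vanishes a.e.

\emph{Step 3: unique continuation.}
Put $u_\lambda:=\Phi(\lambda)f(\lambda)$ and
$v_\lambda:=\Phi(\lambda)f''(\lambda)$. Since kernels are unique,
$X(\lambda)=1_U\DD\Phi(\lambda)$. So Step~2 says that
\[
  \int_U\langle T_\lambda(u_\lambda,v_\lambda),\tau\rangle_g\dd\!\vol_g=0
  \qquad\text{for a.e.\ }\lambda .
\]
Letting $\tau$ run through a countable dense set, we get
$T_\lambda(u_\lambda,v_\lambda)=0$ on $U$ for a.e.\ $\lambda\in Z$. By
Lemma~\ref{lem:tensor}, $u_\lambda\bar v_\lambda=0$ on $U$. Then one of the
two functions vanishes on a non-empty open set. This contradicts
Lemma~\ref{lem:eigen}.
\end{proof}

\begin{corollary}\label{cor:dense}
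If $\Sigma_i\cap\Sigma_k$ is a null set, then $S_{ik}^g=0$ for all
$g\in\MM_\gamma$. Otherwise the metrics with $S^g_{ik}\ne0$ form an open and
dense subset of the space of smooth metrics in $\MM_\gamma$.
\end{corollary}

\begin{proof}
The first statement is immediate from the fiber decomposition. Openness
follows from Theorem~\ref{thm:stable}. For density, apply
Theorem~\ref{thm:generic} to a given smooth $g_*\in\MM_\gamma$. The elements
of $\XX$ near $g_*$ belong to $\MM_\gamma$, and convergence to $g_*$ in $\XX$
implies convergence in $\MM_\gamma$.
\end{proof}

\begin{remark}
For generic $g$, transmission takes place at almost every energy in
$\Sigma_i\cap\Sigma_k$. This is the local openness asked about
in~\cite[Remark~5.7(c)]{HPW}. If $N_k(\lambda)$ is finite and at most
$N_i(\lambda)$, then $S_{ik}^g(\lambda)$ is injective. If both
multiplicities are infinite, we do not determine which of the two
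alternatives in Theorem~\ref{thm:generic} occurs.

Note also that $\MM_\gamma$, unlike the spaces in~\cite{HPW}, is not subject
to curvature or injectivity radius constraints. Our approximating metrics are
$C^\infty$-close to $g_*$ and equal to it outside $U$, but we do not claim
that they obey such constraints with exactly the same function $r_0$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Facts from one-dimensional theory}
Consider $-\de^2/\de s^2+q$ on a half-line, with a Dirichlet condition at the
finite endpoint and in the limit point case at infinity. Let $\Sigma(q)$ be
the essential support of its a.c.\ spectrum. Statements about $\Sigma(q)$ are
meant up to null sets.
\begin{enumerate}
\item[(F1)] $\Sigma(q)$ is the set of energies at which there is no
  subordinate solution~\cite{GP}. A non-zero solution is \emph{subordinate}
  if its $L^2$-norm up to $s$ is of smaller order, as $s\to\infty$, than that
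  of every linearly independent solution.
\item[(F2)] If $q$ is bounded, then $\Sigma(q)$ contains the set of energies
  at which all solutions are bounded~\cite{Si}.
\item[(F3)] Let $q$ be bounded, and suppose that $q(\cdot+s_j)\to V$ locally
  uniformly for some $s_j\to\infty$. Then $V$ is \emph{reflectionless} on
  $\Sigma(q)$, that is, its Weyl functions satisfy $m_+=-\overline{m_-}$
  a.e.\ on $\Sigma(q)$~\cite[Theorem~4.1]{Re1}.
\item[(F4)] An exponentially decaying potential on $\R$ whose reflection
  coefficient vanishes identically has the form $-2(\ln D)''$, where $D$ is a
  finite sum of exponentials~\cite{KM,DT}.
\end{enumerate}

\subsection{Optimality of the exponent}
We use an end made of shrinking beads that are joined by much thinner necks.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there are a continuous function $r_0\colon\R^n\to(0,1]$
and complete, quasi-isometric metrics $g_0,g\in\Met_{r_0}(\R^n)$ such that
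\[
  \int\delta(g_0,g)\,r_0^{-\alpha}\dd\!\vol_{g_0}<\infty
  \qquad\text{for all }\alpha<n,
\]
while the a.c.\ spectra of $H_0$ and $H_g$ are non-empty and disjoint.
\end{theorem}

\begin{proof}
Choose smooth, $1$-periodic functions $a,b,\chi\ge0$, none identically zero,
whose supports modulo $1$ lie in $(0,\frac12)$, $(\frac12,1)$ and
$(\frac18,\frac38)$, respectively, and such that $a=1$ on
$[\frac18,\frac38]$. For $t\ge0$ put $a_t:=a+t\chi$. On
$[0,\infty)\times\Sph^{n-1}$ define
$g_t:=p(x)^2\de x^2+r(x)^2g_{\Sph^{n-1}}$ by
\[
  p\,r^{n-1}=\e^{-nx}\bigl(a_t(x)+(1+x)^{-2}\bigr),\qquad
  p\,r^{1-n}=\e^{nx}\bigl(b(x)+\e^{-2x}\bigr).
\]
Near $x=0$ these metrics do not depend on $t$, and we cap them off by a fixed
ball. They are complete because $p\ge\sqrt b/(1+x)$. Each $g_t$ is
quasi-isometric to $g_0$ and differs from it only over $\supp\chi$.

\emph{The integral.} Fix $t$. On the bead
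$[j+\frac18,j+\frac38]\times\Sph^{n-1}$ we have $b=0$. Hence both $p$ and $r$
equal $\e^{-x}$ times a fixed power of $a_t+(1+x)^{-2}$. After translation,
the metrics $\e^{2j}g_t$ on the beads therefore converge smoothly to a
Riemannian metric, and the same holds for $g_0$. So the $j$-th bead has
volume $O(\e^{-nj})$. For small $c>0$, both metrics satisfy the conditions
that define $\Met_{r_0}$, with $r_0(x)=c\e^{-x}$, over a periodic
neighborhood of $\supp\chi$.

These conditions are pointwise and remain true when $r_0(x)$ is decreased.
They hold everywhere for some positive continuous function. Taking the
maximum of that function and a cut-off version of $c\e^{-x}$, we obtain a
continuous $r_0$ with $g_0,g_t\in\Met_{r_0}$ and $r_0\ge c\e^{-x}$ over
$\supp\chi$. For $0\le\alpha<n$ the integral in the theorem is then at most
$C\sum_j\e^{(\alpha-n)j}<\infty$.

\emph{The spectrum.} The a.c.\ spectrum is that of the Dirichlet Laplacian of
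the end. Since $r\le C\e^{-x}$, each non-constant spherical harmonic
contributes an operator with compact resolvent. For radial functions $u$ put
$y:=(\e^{-nx/2}u,\ \e^{nx/2}p^{-1}r^{n-1}u')$. The eigenvalue equation becomes
\[
  y'=\begin{pmatrix}-n/2& b+\e^{-2x}\\
  -\lambda\bigl(a_t+(1+x)^{-2}\bigr)& n/2\end{pmatrix}y ,
\]
and the squared norm of $u$ is a constant multiple of
$\int|y_1|^2(a_t+(1+x)^{-2})\dd x$. This system is an integrable perturbation
of a periodic one. Put $\bar a_t:=\int_0^1\e^{-nx}a_t\dd x$ and
$\bar b:=\int_0^1\e^{nx}b\dd x$. Since $a_t$ and $b$ have disjoint supports,
the periodic system has the monodromy matrix
\[
  \mathcal T=\begin{pmatrix}\e^{-n/2}&0\\0&\e^{n/2}\end{pmatrix}
  \begin{pmatrix}1&\bar b\\0&1\end{pmatrix}
  \begin{pmatrix}1&0\\-\lambda\bar a_t&1\end{pmatrix}.
\]
Its trace is $\e^{-n/2}(1-\lambda\bar a_t\bar b)+\e^{n/2}$. Thus
$|\tr\mathcal T|\le2$ exactly when $\lambda$ lies in
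\[
  \mathcal B_t:=\frac1{\bar a_t\bar b}
  \bigl[(\e^{n/2}-1)^2,\ (\e^{n/2}+1)^2\bigr].
\]

For $\lambda\notin\mathcal B_t$, Floquet theory and Levinson's
theorem~\cite{Ea} give an exponentially decaying solution $y$, which is
subordinate. Let $\lambda$ be an interior point of $\mathcal B_t$. Then
$\mathcal T$ is conjugate to a rotation, and the transfer matrix across
$[j,j+1]$ is $\mathcal T+O(j^{-2})$. So every non-zero solution satisfies
$|y(j)|\asymp1$. As $\mathcal T_{12}\ne0$, also
$|y_1(j)|+|y_1(j+1)|\asymp1$ for large $j$. On $[j,j+\frac12]$ we have
$y_1(x)=\e^{-n(x-j)/2}y_1(j)+O(j^{-2})$. Hence the squared norm of $u$ up to
$x$ is comparable to $x$ for large $x$, and no solution is subordinate.

By~(F1), applied after the Liouville transformation, the a.c.\ spectrum is
$\mathcal B_t$. Since $\bar a_t\to\infty$ as $t\to\infty$, the intervals
$\mathcal B_t$ and $\mathcal B_0$ are disjoint for large $t$. We take
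$g=g_t$.
\end{proof}

\begin{remark}\label{rem:disjoint}
Joining an end with the metric $g_0$ to an end with the metric $g_t$ gives a
manifold whose two ends carry a.c.\ spectrum, but with
$\Sigma_1\cap\Sigma_2=\emptyset$. So the overlap condition in
Corollary~\ref{cor:dense} is not automatic.
\end{remark}

\subsection{Closed channels with equal spectra}
In the next example, one end admits propagation only for odd angular momenta
and the other only for even ones.

\begin{theorem}\label{thm:closed}
For every $n\ge2$ there is a complete $n$-dimensional manifold of bounded
geometry with two ends such that $\Sigma_1=\Sigma_2=[1,\infty)$ and
$S_{12}=S_{21}=0$.
\end{theorem}

\begin{proof}
Let $n=2$. For a metric $\de s^2+r(s)^2\de\theta^2$ on $\R\times\Sph^1$, the
Laplacian acts on angular momentum $m$ as a Schr\"odinger operator with
potential $(\sqrt r)''/\sqrt r+m^2/r^2$.

\emph{Step 1: the profile.} Let $\varrho(s):=1+\frac13\sech^2(s/2)$ and
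$V_\mu:=(\sqrt\varrho)''/\sqrt\varrho+\mu^2/\varrho^2$ for $\mu\ge0$. With
$T:=\tanh(s/2)$ we have
\[
  \varrho=\tfrac13(4-T^2),\qquad\varrho'=-\tfrac13T(1-T^2),\qquad
  \varrho''=-\tfrac16(1-3T^2)(1-T^2).
\]
These give $2\varrho\varrho''-\varrho'^2+4=2\varrho^2(1+T^2)$, and therefore
\begin{equation}\label{eq:soliton}
  V_1=1-\tfrac12\sech^2(s/2),\qquad V_\mu=V_1+(\mu^2-1)\varrho^{-2}.
\end{equation}

Take $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. Put $s_j:=2j^2$. The intervals $[s_j-2j,s_j+2j]$, $j\ge1$, tile
$[0,\infty)$. We define
\[
  r(s_j+s):=1+\tfrac13\chi(s/j)\sech^2(s/2),\qquad|s|\le2j .
\]
For $s\le-1$ let $r(s):=2r(-s)$, and interpolate smoothly and positively on
$[-1,0]$. Then $r$, $1/r$ and all derivatives of $r$ are bounded, so the
surface has bounded geometry. Its ends are $\{s>1\}$ and $\{s<-1\}$.

Let $q_\mu:=(\sqrt r)''/\sqrt r+\mu^2/r^2$ on $(1,\infty)$. Angular momentum
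$m$ leads to the potential $q_{|m|}$ on the right end and, after reflection,
to $q_{|m|/2}$ on the left end. We have
\begin{equation}\label{eq:limit}
  q_\mu(s_j+s)=V_\mu(s)+O(\e^{-j})\qquad\text{uniformly for }|s|\le2j .
\end{equation}

\emph{Step 2: $\Sigma(q_1)\supset[1,\infty)$.} Let $\lambda=1+k^2$ with
$k>0$. By~\eqref{eq:soliton}, the equation $-y''+V_1y=\lambda y$ has the
solutions $\e^{\pm\im ks}(\pm\im k-\frac12\tanh(s/2))$. So its transfer
matrices are uniformly bounded. Since $|\im k-\frac12|=|\im k+\frac12|$, its
transfer matrix across $[-2j,2j]$, written in the basis $(1,\pm\im k)$ of
Cauchy data, is diagonal and unitary up to an error $O(\e^{-2j})$.

By~\eqref{eq:limit} and Gronwall's inequality, the same holds for $q_1$ on
the $j$-th interval, with an error $O(j\e^{-j})$. These errors are summable.
Hence all solutions for $q_1$ are bounded, and (F2) applies.

\emph{Step 3: if $\Sigma(q_\mu)$ has positive measure, then
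$\Sigma(q_\mu)\subset[\mu^2,\infty)$ and $\mu^2\in1+8\N_0$.}
By~\eqref{eq:limit}, the translates of $q_\mu$ by $s_j+2j$ converge to the
constant $\mu^2$, and the translates by $s_j$ converge to $V_\mu$. By~(F3),
both limits are reflectionless on $\Sigma(q_\mu)$. For the constant, this
forces $\Sigma(q_\mu)\subset[\mu^2,\infty)$.

For $V_\mu$ it means the following. Let $f_\pm$ be the Jost solutions of
$V_\mu-\mu^2$, with $f_\pm\sim\e^{\pm\im ks}$ at $\pm\infty$. Then the
Wronskian of $f_+$ and $\overline{f_-}$ vanishes for $k$ in a set of positive
measure. As $V_\mu-\mu^2$ decays exponentially, this Wronskian is
real-analytic in $k>0$. So it vanishes identically, and so does the
reflection coefficient. By~(F4), $V_\mu-\mu^2=-2(\ln D)''$ with $D$ entire.

This identity between meromorphic functions holds on all of $\C$. Choose
$s_0\in\C$ with $\tanh(s_0/2)=2$. Then $\varrho(s_0)=0$, $\varrho'(s_0)=2$,
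and $V_1$ is regular at $s_0$. By~\eqref{eq:soliton}, the coefficient of
$(s-s_0)^{-2}$ in $V_\mu$ is $(\mu^2-1)/4$. In $-2(\ln D)''$ this coefficient
is $2\nu$, where $\nu\in\N_0$ is the order of vanishing of $D$ at $s_0$.
Hence $\mu^2=1+8\nu$.

\emph{Step 4: conclusion.} By Step~3, angular momentum $m$ can carry a.c.\
spectrum on the right end only if $m^2\in1+8\N_0$, and then $m$ is odd. It can
do so on the left end only if $m^2\in4+32\N_0$, and then $m$ is even. In both
cases $\mu\ge1$, so the spectrum lies in $[1,\infty)$. By Step~2, $m=1$ on the
right and $m=2$ on the left yield all of $[1,\infty)$. The scattering operator
commutes with rotations and thus preserves $m$. Therefore $S_{12}=S_{21}=0$.

For $n\ge3$, take the Riemannian product of this surface with a flat torus of
dimension $n-2$. This only shifts the one-dimensional operators by the
eigenvalues of the torus, so both conclusions persist.
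\end{proof}

By Theorem~\ref{thm:generic}, an arbitrarily small perturbation inside a ball
opens these two channels. Read backwards, this answers the question
in~\cite[Remark~5.7(d)]{HPW}: open channels can close under a compactly
supported change of the metric, although the a.c.\ spectrum is unaffected.

\appendix
\section{A pointwise bound for the spectral density}\label{app:bound}

We use the mean value inequality of Li and Schoen~\cite{LS}; see
also~\cite[Chapter~7]{Li}. Let $\widehat B$ be a ball of radius $r$ and center
$z$ in a complete $d$-dimensional manifold, and suppose that
$\Ric\ge-(d-1)r^{-2}$ on $\widehat B$. Then every non-negative subharmonic
function $f$ on $\widehat B$ satisfies
\begin{equation}\label{eq:mean}
  f(z)^2\le\frac{C(d)}{\vol\widehat B}\int_{\widehat B}f^2 .
\end{equation}

\begin{proposition}\label{prp:bound}
Let $g$ be smooth and complete, let $0<r\le1$, and suppose that
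$\Ric\ge-(n-1)r^{-2}$ on $B(x,r)$. Then
\[
  \Theta^g_\Lambda(x)\le\frac{C(n,\Lambda)}{\vol B(x,r)} .
\]
\end{proposition}

\begin{proof}
Write $H=H_g$. By~\eqref{eq:sup} it suffices to bound $|\DD u(x)|^2$ for
$u\in\Ran E_g(\Lambda)$ with $\|u\|\le1$, and we may take $u$ real. Following
a standard device, we extend $u$ to the harmonic function
\[
  w(\cdot,s):=\cosh(s\sqrt H)u+H^{-1/2}\sinh(s\sqrt H)u
\]
on $M\times\R$. Then $|\nabla w(x,0)|=|\DD u(x)|$. By the spectral theorem,
\[
  \int_M|\nabla w(\cdot,s)|^2\le C(\Lambda)\qquad\text{for }|s|\le1 .
\]

Put $K:=(n-1)r^{-2}$ and $f_\varepsilon:=(|\nabla w|^2+\varepsilon)^{1/2}$.
Bochner's formula and the inequality
$|\nabla f_\varepsilon|\le|\operatorname{Hess}w|$ give
$\operatorname{div}\nabla f_\varepsilon\ge-Kf_\varepsilon$ on
$B(x,r)\times\R$. With one more variable $t$, the function
$\e^{\sqrt Kt}f_\varepsilon$ is therefore subharmonic on $B(x,r)\times\R^2$.

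The ball $\widehat B$ of radius $r$ about $(x,0,0)$ in $M\times\R^2$ satisfies
\[
  B(x,r/2)\times(-r/2,r/2)^2\subset\widehat B\subset B(x,r)\times(-r,r)^2 .
\]
By the Bishop--Gromov inequality, $\vol\widehat B\ge c(n)r^2\vol B(x,r)$. Also
$\sqrt K|t|\le\sqrt{n-1}$ on $\widehat B$. We apply~\eqref{eq:mean} and let
$\varepsilon\to0$. This yields
\[
  |\DD u(x)|^2\le\frac{C(n)}{r^2\vol B(x,r)}
  \int_{-r}^r\int_{-r}^r\int_M|\nabla w|^2\dd\!\vol\dd s\dd t
  \le\frac{C(n,\Lambda)}{\vol B(x,r)} .\qedhere
\]
\end{proof}

\end{document}
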